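\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\pp}{\mathbb{P}}
\newcommand{\SL}{\mathrm{SL}_2}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Proj}{\operatorname{Proj}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\calC}{\mathcal{C}}

\title[Two normal forms for cubic rational maps]{Two Normal Forms and the Moduli Space of Cubic Rational Maps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 37P45; Secondary 13A50, 14D22}

\begin{document}

\begin{abstract}
West identified the moduli space $M_3$ of cubic rational maps with an explicit open subset of a hypersurface in $\pp(2,2,3,3,4,6)$, by appeal to the classical determination of the joint invariants of a binary quadratic and a binary quartic. We give a short proof that includes this determination. It consists of evaluating invariants at the two normal forms $sXY$ and $Y^2$ of the quadratic.

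The same formulas recover West's conic criterion for descent, with models in closed form.
\end{abstract}

\maketitle

\section{Introduction}

Two rational maps of $\pp^1$ have the same dynamics when they are conjugate under $\mathrm{PGL}_2$, so one would like coordinates on the set of conjugacy classes. In degree two this set is an affine plane, by work of Milnor \cite{Milnor} and Silverman \cite{SilSpace}. In degree three it was described by West \cite{West}. This note gives an elementary proof of West's description. Throughout, $k$ is a field of characteristic zero.

\subsection{The Moduli Space $M_3$}

A cubic map is given by two binary cubics $F_0,F_1$ in $X,Y$, taken up to a common scalar, whose resultant $\rho=\Res(F_0,F_1)$ is nonzero. Let $A$ be the polynomial ring over $k$ in their eight coefficients. An element $\gamma\in\SL(\bar k)$ acts on $F=(F_0,F_1)$ by $F\mapsto\gamma^{-1}\circ F\circ\gamma$. Let $R\subset A$ be the graded ring of invariants; it contains $\rho$ in degree six. By definition
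\begin{equation}\label{def}
M_3=\Spec\,(A[1/\rho]_0)^{\SL}=\Spec R[1/\rho]_0=\{\rho\neq0\}\subset\Proj R .
\end{equation}
The $\bar k$-points of $M_3$ are the conjugacy classes of cubic maps \cite{SilSpace}.

West's theorem \cite[Theorem 3.2]{West}, which is Theorem \ref{M3} below, gives an equation for $M_3$ in $\pp(2,2,3,3,4,6)$. He replaces $F$ by a quadratic form $f$ and a quartic form $g$. The substance of the theorem is then that the invariants of $(f,g)$ are generated by six elements $d,i,j,a,b,c$ with exactly one relation. This is quoted in \cite{West} from the classical literature, and is quoted again in the recent work \cite{Shaska}. We know of three established routes to it.
\begin{enumerate}
\item Gordan's method starts from the symbolic calculus and the complete system of covariants of a quartic, forms transvectants with powers of $f$, and discards the reducible ones. See \cite[\S60]{Clebsch} and \cite[\S143]{GY}, on which West relies, and \cite{Olive} for a modern account.
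\item Hilbert's method shows by the nullcone criterion that $d,i,j,a,b$ are a system of parameters. It then combines the Poincar\'e series with the Cohen--Macaulay property of $R$. See \cite{Brion,BP}.
\item One may regard $(f,g)$ as a vector and a traceless symmetric matrix for $\mathrm{SO}_3$. The first fundamental theorem for this group gives infinitely many generators, which are then reduced by the Cayley--Hamilton theorem and related identities. See \cite{SR}.
\end{enumerate}

Each route rests on a general structure theorem of invariant theory. The proof given here uses none, not even finite generation or complete reducibility. It has two steps. Where the discriminant of $f$ is nonzero we put $f=sXY$. An invariant is then a polynomial in $s$ and five monomials in the coefficients of $g$, and one can solve for these monomials in terms of $s,i,j,a,b,c$. This proves generation up to a power of $d$, and the evident identity among the monomials is West's relation. We then put $f=Y^2$, which shows both that the power of $d$ cancels and that there is no further relation. All the computations are written out and can be done by hand.

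Both devices are old. Restriction of invariants to a slice goes back at least to Seshadri \cite{Seshadri}; see \cite{GHP} for its use with the orthogonal group. Inverting one invariant and then removing the denominator is Cayley's way of finding seminvariants, made into an algorithm by van den Essen \cite{vdE}. What we add is the observation that, with these two normal forms, both steps reduce to solving triangular systems of equations.

\subsection{Fields of Definition}

A point of $M_3(k)$ need not be represented by a map with coefficients in $k$ \cite{SilFOD}. Adapting Mestre's method \cite{Mestre}, West showed that for maps without automorphisms the obstruction is an explicit conic \cite[Theorems 4.3 and 4.4]{West}. Shaska \cite{Shaska} wrote the conic as a quaternion symbol and obtained models by solving a linear system. In section \ref{models} we read this criterion off the two normal forms. That section is an application, and is not needed for Theorem \ref{M3}.

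\section{Invariants and Normal Forms}

\subsection{Cubic maps as pairs of binary forms}

Following \cite{West}, up to the sign of $g$ (see Remark \ref{sign}), put
\[
f=\frac{\partial F_0}{\partial X}+\frac{\partial F_1}{\partial Y},\qquad g=XF_1-YF_0 .
\]
Euler's identity gives
\begin{equation}\label{euler}
4F_0=Xf-g_Y,\qquad 4F_1=Yf+g_X ,
\end{equation}
where the subscripts $X,Y$ denote partial derivatives. Since $4+4=3+5$, the map $F\mapsto(f,g)$ is a linear isomorphism onto the space of \emph{pairs} consisting of a quadratic and a quartic. Now $f$ is the trace of the Jacobian matrix of $F$, and $g$ is the determinant of the vectors $(X,Y)$ and $F$. Hence conjugation by $\gamma\in\SL$ becomes the substitution $(f,g)\mapsto(f\circ\gamma,g\circ\gamma)$, and $R$ is the ring of invariants of pairs. Pairs have coefficients in $\bar k$ unless we say otherwise. Two pairs are \emph{equivalent} if they lie in the same $\SL(\bar k)$-orbit.

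\subsection{Transvectants}

Write $\langle G_0,\dots,G_n\rangle$ for the form $G=\sum_\nu\binom n\nu G_\nu X^{n-\nu}Y^\nu$. We need three transvectants: the apolar pairing of two forms of order $n$, the Hessian and the Jacobian. With the normalizations of \cite{West} they are
\begin{gather*}
(G,G')_n=\sum_{\nu=0}^n(-1)^\nu\binom n\nu G_\nu G'_{n-\nu},\\
H=\tfrac1{72}(g_{XX}g_{YY}-g_{XY}^2),\qquad T=\tfrac1{16}(g_XH_Y-g_YH_X).
\end{gather*}
These operations commute with substitutions of determinant one. Therefore
\begin{align*}
d&=(f,f)_2, & i&=(g,g)_4, & j&=(H,g)_4,\\
a&=(g,f^2)_4, & b&=(H,f^2)_4, & c&=(T,f^3)_6
\end{align*}
are invariants, of degrees $2,2,3,3,4,6$. The discriminant of $f$ is $-2d$.

For $g=\langle g_0,\dots,g_4\rangle$ define five monomials
\[
m=g_2,\qquad p=g_0g_4,\qquad q=g_1g_3,\qquad u=g_0g_3^2,\qquad v=g_1^2g_4 .
\]
They satisfy
\begin{equation}\label{toric}
uv=pq^2 .
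\end{equation}
Multiplying out the definitions of $H$ and $T$ gives
\begin{gather*}
H_0=2(g_0g_2-g_1^2),\qquad H_1=g_0g_3-g_1g_2,\qquad H_2=\tfrac13(p+2q-3m^2),\\
H_3=g_1g_4-g_2g_3,\qquad H_4=2(g_2g_4-g_3^2),\qquad T_0=g_0H_1-g_1H_0,\\
20\,T_3=g_0H_4-g_4H_0+8(g_1H_3-g_3H_1)=10(v-u).
\end{gather*}
In particular
\begin{equation}\label{ij}
i=2(p-4q+3m^2),\qquad j=6(mp+2mq-m^3-u-v).
\end{equation}

\subsection{The normal form $f=sXY$}\label{first}

If $d\neq0$, then $f$ is a product of two independent linear forms, so $(f,g)$ is equivalent to a pair whose quadratic is $sXY$, with $s^2=-2d$. \emph{Both square roots $s$ occur}, because the substitution $(X,Y)\mapsto(Y,-X)$ changes the sign of $XY$.

Pairing with a power of $XY$ picks out the middle coefficient of a form. So for $f=sXY$ we have
\begin{equation}\label{XY}
d=-\tfrac12s^2,\quad a=s^2m,\quad b=\tfrac13s^2(p+2q-3m^2),\quad c=\tfrac12s^3(u-v).
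\end{equation}
Given $s\neq0$, the value of $a$ determines $m$. Then $b$ and $i$ determine $p$ and $q$, and finally $j$ and $c$ determine $u$ and $v$. Explicitly, with $h=b/s^2$, the formulas for $i,j,a,b,c$ in \eqref{ij} and \eqref{XY} are equivalent to
\begin{equation}\label{inverse}
\begin{gathered}
m=a/s^2,\qquad p=m^2+2h+\tfrac16i,\qquad 2q=2m^2+h-\tfrac16i,\\
u+v=2m^3+3mh-\tfrac16j,\qquad u-v=2c/s^3 .
\end{gathered}
\end{equation}

\subsection{The normal form $f=Y^2$}\label{second}

Pairing with a power of $Y$ picks out the first coefficient. So for $f=Y^2$ we have $d=0$ and $(a,b,c)=(g_0,H_0,T_0)$. If also $g_1=0$, then
\begin{equation}\label{YY}
\begin{gathered}
a=g_0,\qquad b=2g_0g_2,\qquad i=2g_0g_4+6g_2^2,\\
j=6(g_0g_2g_4-g_2^3-g_0g_3^2),\qquad c=g_0^2g_3 .
\end{gathered}
\end{equation}

\section{The Moduli Space of Cubic Maps}

\subsection{The Relation}

Let $\Phi$ be the polynomial in five variables
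\[
\Phi=\tfrac1{54}d^3i^3-\tfrac19d^3j^2-\tfrac1{12}di^2a^2-\tfrac13ja^3+djab+\tfrac12ia^2b-\tfrac12dib^2-b^3 .
\]

\begin{lem}\label{relation}
The invariants of every pair satisfy $2c^2=\Phi$.
\end{lem}

\begin{proof}
Pairs with $d\neq0$ are dense, so we may take $f=sXY$ with $s\ne0$. Write \eqref{toric} as $(u-v)^2=(u+v)^2-4pq^2$. By \eqref{inverse}, the left side is $4c^2/s^6$, and
\begin{align*}
(u+v)^2&=(2m^3+3mh)^2-\tfrac23jm^3-jmh+\tfrac1{36}j^2,\\
4pq^2&=(2m^3+3mh)^2-im^2h-\tfrac1{12}i^2m^2+2h^3-\tfrac12ih^2+\tfrac1{216}i^3 .
\end{align*}
Subtract, multiply by $s^6/2$, and substitute $s^2m=a$, $s^2h=b$ and $s^2=-2d$. The eight remaining terms become the eight terms of $\Phi$.
\end{proof}

\subsection{Generators}

Each normal form supplies one lemma.

\begin{lem}\label{localize}
Every invariant lies in $k[d^{\pm1},i,j,a,b,c]$.
\end{lem}

\begin{proof}
Let $I\in R$. The substitution $(X,Y)\mapsto(tX,t^{-1}Y)$ fixes $sXY$ and multiplies $g_\nu$ by $t^{4-2\nu}$. So every monomial $s^ng_0^{e_0}\cdots g_4^{e_4}$ occurring in $I(sXY,g)$ satisfies
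\[
2(e_0-e_4)=e_3-e_1 .
\]
Remove from such a monomial as many factors $s,m,p,q$ as possible. What is left satisfies the same equation and has $n=e_2=e_0e_4=e_1e_3=0$, so it is a power of $u$ or of $v$. Thus $I(sXY,g)$ is a polynomial over $k$ in $s,m,p,q,u,v$.

Substituting \eqref{inverse} and using $s^2=-2d$, we find $I_0,I_1\in k[d^{\pm1},i,j,a,b,c]$ such that $I=I_0+sI_1$ at all pairs $(sXY,g)$ with $s\neq0$. The functions $I,I_0,I_1$ are constant on equivalence classes. By section \ref{first}, the equation $I=I_0+sI_1$ therefore holds at every pair with $d\neq0$, for both square roots $s$ of $-2d$. Averaging over the two roots gives $I=I_0$.
\end{proof}

Below, $B_0$ and $B_1$ denote polynomials over $k$ in five indeterminates $\mathsf d,\mathsf i,\mathsf j,\mathsf a,\mathsf b$. We write $B_0+cB_1$ for the invariant obtained by evaluating them at $d,i,j,a,b$.

\begin{lem}\label{cancel}
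If $B_0+cB_1$ vanishes at every pair $(Y^2,g)$, then $\mathsf d$ divides both $B_0$ and $B_1$.
\end{lem}

\begin{proof}
Choose any values $i,j,a,b\in\bar k$ with $a\neq0$. The first four equations of \eqref{YY} can be solved in turn for $g_0$, $g_2$, $g_4$ and $g_3^2$. Changing the sign of $g_3$ preserves these four equations and changes the sign of $c$. Hence $B_0=cB_1=0$ at $(0,i,j,a,b)$, and so $\Phi B_1=2c^2B_1=0$ there too. Such points are dense in the hyperplane $\mathsf d=0$, so $\mathsf d$ divides $B_0$ and $\Phi B_1$. It does not divide $\Phi$, which contains the term $-\mathsf b^3$.
\end{proof}

\begin{thm}\label{M3}
The ring $R$ is generated by $d,i,j,a,b,c$, and the ideal of relations among them is generated by $2c^2-\Phi$. Consequently these invariants give an isomorphism of $M_3$ with the four-dimensional variety
\[
\{\,2c^2=\Phi,\ \ \rho\neq0\,\}\subset\pp(2,2,3,3,4,6).
\]
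\end{thm}

\begin{proof}
Let $I\in R$. By Lemmas \ref{relation} and \ref{localize} we can write $d^NI=B_0+cB_1$ with $N\geq0$. If $N>0$, then Lemma \ref{cancel} applies, and we can cancel a factor $d$ in the domain $R$. Repeating this, we reach $N=0$. So the six invariants generate $R$.

Modulo $2c^2-\Phi$, any relation takes the form $B_0+cB_1=0$. If $B_0$ and $B_1$ were not both zero, we could cancel the largest power of $\mathsf d$ dividing both, and the resulting relation would contradict Lemma \ref{cancel}. So there is no further relation.

Thus $\Proj R$ is the hypersurface $2c^2=\Phi$ in the five-dimensional space $\pp(2,2,3,3,4,6)$. It is integral because $R$ is a domain. By \eqref{def}, $M_3$ is its nonempty open subset $\rho\neq0$.
\end{proof}

\subsection{The Resultant}

The theorem is now proved. To make the condition $\rho\neq0$ explicit, we also verify West's expression for $\rho$, normalized by $\Res(X^3,Y^3)=1$. We use his auxiliary invariant
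\[
\tilde c=\tfrac16d^2i-\tfrac12a^2+\tfrac12db .
\]
For $f=sXY$, the formula for $q$ in \eqref{inverse} says that
\begin{equation}\label{ctilde}
\tilde c=-2d^2q .
\end{equation}

\begin{prop}\label{resultant}
One has
\[
\rho=\bigl(\tfrac18i^3-\tfrac34j^2\bigr)+\tfrac3{16}\bigl(ib-ja\bigr)+\bigl(\tfrac1{384}d^2i+\tfrac1{256}a^2-\tfrac1{64}db\bigr)-\tfrac18c .
\]
\end{prop}

\begin{proof}
Let $E$ be the difference of the two sides. It is an invariant of degree six. By Theorem \ref{M3} it is a linear combination of $c$, $\tilde c$ and the following eight monomials, grouped by their degree in $f$:
\[
i^3,\ j^2;\qquad di^2,\ ib,\ ja;\qquad d^2i,\ db;\qquad d^3 .
\]
Take $f=4tXY$ and $g=X^4+6mX^2Y^2+pY^4$, with $t,m,p$ variable. Then $c=\tilde c=0$ and
\begin{gather*}
d=-8t^2,\qquad i=2(p+3m^2),\qquad j=6m(p-m^2),\\
a=16t^2m,\qquad b=\tfrac{16}3t^2(p-3m^2).
\end{gather*}
The eight monomials stay linearly independent on this family. Indeed, different groups carry different powers of $t$, the polynomial $i$ divides neither $j^2$ nor $ja$, and $di$ is not proportional to $b$. By \eqref{euler},
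\[
F_0=Y\bigl((t-3m)X^2-pY^2\bigr),\qquad F_1=X\bigl(X^2+(t+3m)Y^2\bigr),
\]
so $\rho=p(p-9m^2+t^2)^2$ by multiplicativity of the resultant. The first three summands in the statement are $p(p-9m^2)^2$, $2t^2p(p-9m^2)$ and $t^4p$. Hence $E$ vanishes on the family, and $E=\lambda c+\mu\tilde c$ for constants $\lambda,\mu$.

Now consider the two pairs
\[
\begin{array}{c|c|c|c}
f&g&(d,i,j,a,b,c)&\tilde c\\ \hline
12XY&4XY^3-4X^4&(-72,\,0,\,24,\,0,\,0,\,-3456)&0\\
8XY&4XY^3-4X^3Y&(-32,\,8,\,0,\,0,\,-128/3,\,0)&2048
\end{array}
\]
For each of them $F_0$ and $F_1$ vanish at $(1,1)$, so $\rho=0$. The right side of the formula is $-432+432=0$ for the first pair and $64-64+(\frac{64}3-\frac{64}3)=0$ for the second. Therefore $\lambda=\mu=0$.
\end{proof}

\begin{rem}\label{sign}
The formula above is the one printed in \cite{West}, where however $g$ is defined as $YF_0-XF_1$. Replacing $g$ by $-g$ changes the signs of $j,a,c$. It leaves $\Phi$ and Theorem \ref{M3} unchanged, and turns the last term of $\rho$ into $+\frac18c$, as in \cite{Shaska}.
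\end{rem}

\section{Constructing Maps from their Invariants}\label{models}

Let $P\in M_3(k)$ be given by weighted coordinates $d,i,j,a,b,c\in k$. A \emph{model} of $P$ is a cubic map, or a corresponding pair, whose moduli point is $P$. West attaches to these coordinates two plane conics, with matrices
\[
\begin{pmatrix}
d&a&b\\
a&b+\frac13di&\frac16ia+\frac13dj\\
b&\frac16ia+\frac13dj&\frac13ja-\frac16ib+\frac1{18}di^2
\end{pmatrix},
\qquad
\begin{pmatrix}
d&a&0\\
a&b+\frac13di&0\\
0&0&\tilde c
\end{pmatrix}.
\]
In both matrices the first two leading principal minors are $d$ and $2\tilde c$. The determinants are $\Phi=2c^2$ and $2\tilde c^2$ respectively.

\begin{thm}\label{descent}
Suppose that $c$ and $\tilde c$ are not both zero, and let $\calC$ be a nonsingular one of the two conics. If $\calC(k)\neq\emptyset$, then $P$ has a model over $k$, given explicitly in the proof. The converse holds if the maps in the class $P$ have trivial automorphism group.
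\end{thm}

\begin{proof}
When $d\neq0$, choose $s$ with $s^2=-2d$ and define $m,p,q,u,v$ by \eqref{inverse}. Then $m$, $p$, $q$ and $u+v$ lie in $k$, and replacing $s$ by $-s$ exchanges $u$ and $v$. Equation \eqref{ctilde} holds, and the computation in Lemma \ref{relation}, read backwards, gives $uv=pq^2$. If the five monomials of a quartic $G$ take the values $m,p,q,u,v$, then $(sXY,G)$ has the prescribed invariants.

\smallskip
\emph{The case $d\tilde c=0$.} The conic contains $(1:0:0)$ if $d=0$, and $(a:-d:0)$ otherwise. So we need only exhibit a model over $k$.
\begin{itemize}
\item If $d=0$ and $a\neq0$, take $f=Y^2$ and
$g=\bigl\langle a,\,0,\,\frac b{2a},\,\frac c{a^2},\,\frac i{2a}-\frac{3b^2}{4a^3}\bigr\rangle$.
By \eqref{YY} this pair has the required $d,i,a,b,c$, and these determine $j$ through the relation.
\item If $d=a=0$, then $\tilde c=0$, so $-b^3=2c^2\neq0$. Take $f=Y^2$ and
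$g=\bigl\langle0,\,-\frac cb,\,0,\,\frac{ib}{8c},\,\frac j{3b}\bigr\rangle$.
This pair has the required invariants by \eqref{ij} and section \ref{second}.
\item If $d\neq0$, then $q=0$ and $c\neq0$, so exactly one of $u,v$ vanishes. Choose the sign of $s$ so that $v=0$. Then $2c/s^3=u+v\in k$, whence $s\in k$. Take $f=sXY$ and $g=\langle u,0,m,1,p/u\rangle$.
\end{itemize}

\smallskip
\emph{The case $d\tilde c\neq0$.} By the values of the minors, either matrix is congruent over $k$ to $\operatorname{diag}(d,2d\tilde c,\tilde c)$. Multiplying by $2d\tilde c$, discarding squares and using \eqref{ctilde}, we see that $\calC$ is isomorphic over $k$ to
\begin{equation}\label{norm}
x^2+2dy^2=qz^2 .
\end{equation}
If this conic has a $k$-point, then it has infinitely many, and hence one with $z=1$. Then $q=(x+sy)(x-sy)$, and the quartic
\[
G=\Bigl\langle\frac u{(x-sy)^2},\ x+sy,\ m,\ x-sy,\ \frac v{(x+sy)^2}\Bigr\rangle
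\]
has the required five monomials. The substitution $(X,Y)\mapsto s^{-1/2}(X-\frac s2Y,\,X+\frac s2Y)$ has determinant one and takes $(sXY,G)$ to
\[
f=X^2+\tfrac d2Y^2,\qquad g=-\tfrac1{2d}\,G\bigl(X-\tfrac s2Y,\ X+\tfrac s2Y\bigr).
\]
Replacing $s$ by $-s$ reverses the coefficients of $G$ and exchanges its two arguments. So it fixes $g$, and this model is defined over $k$.

For the converse, first note that two pairs with equal invariants and $d\tilde c\neq0$ are equivalent. Indeed, bring both to the form $(sXY,g)$ with the same $s$. They then have the same five monomials. Since $q\neq0$, a diagonal substitution makes $g_1=1$, and then $g=\langle u/q^2,1,m,q,v\rangle$.

Now let $(f,g)$ be a model over $k$ with trivial automorphism group. For some $\alpha\in\bar k^\times$, the pair $(\alpha f,\alpha g)$ has exactly the prescribed invariants. So does $(\sigma(\alpha)f,\sigma(\alpha)g)$, for every $\sigma\in\mathrm{Gal}(\bar k/k)$. These two pairs are therefore related by some $\gamma\in\SL(\bar k)$. They define the same map, so $\gamma$ induces an automorphism of that map. Hence $\gamma=\pm1$ and $\sigma(\alpha)=\alpha$. Thus $\alpha\in k$, and after rescaling we may assume $\alpha=1$.

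If $s\in k$, then \eqref{norm} has the point $(s:1:0)$. Otherwise let a bar denote conjugation in $k(s)/k$, and factor $f=f_0\ell\bar\ell$, where $f_0\in k^\times$, $\ell=X-\theta Y$ and $\delta=\theta-\bar\theta=s/f_0$. Define a quartic $G$ over $k(s)$ by $g=\delta^{-2}G(\ell,\bar\ell)$. The substitution $(X,Y)\mapsto\delta^{-1/2}(\ell,\bar\ell)$ has determinant one and takes $(sXY,G)$ to $(f,g)$, so $q=G_1G_3$. Since $g$ and $\delta^2$ are defined over $k$, we have $G_3=\overline{G_1}$. Writing $G_1=x+sy$ with $x,y\in k$ gives the point $(x:y:1)$ of \eqref{norm}.
\end{proof}

\begin{rem}
Equation \eqref{norm} is equivalent to the quaternion criterion of \cite{Shaska}. The normal form explains it: Galois conjugation exchanges the roots of $f$, so the monomial $q=g_1g_3$ must be a norm. For descent on the locus $c=\tilde c=0$, which we do not treat, see \cite{West,Shaska}.
\end{rem}

\end{document}
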